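\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbD}{\mathbb D}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\thepart}{\Roman{part}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Complete Minimal Surfaces with Four Omitted Normals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Fujimoto's theorem, the Gauss map of a complete nonflat minimal
surface in $\bbR^3$ omits at most four values. The flat point
conjecture asserts that a surface which attains this bound has
nowhere vanishing curvature. We disprove the conjecture for every
choice of the four values.

We then determine all simply connected surfaces of bounded curvature
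which attain the bound. Their Gauss maps are exactly the maps
$\pi\circ f$, where $\pi$ is the universal covering of the
four-punctured sphere and $f$ is a nonconstant inner function whose
derivative lies in the Nevanlinna class. The surfaces with a given
Gauss map correspond to the zero-free bounded holomorphic functions
on the disk. The main step is a Schwarz lemma for a target metric
whose curvature tends to zero at the punctures.

It follows that the flat sets of these surfaces are precisely the
Blaschke sequences, and that the conjecture does hold for surfaces of
bounded curvature which carry no nonconstant bounded holomorphic
function. We also construct counterexamples on every bordered Riemann
surface, and show that the Blaschke condition can fail when the
curvature is unbounded.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In this paper we study the case of equality in Fujimoto's theorem
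\cite{Fujimoto}. A minimal surface in $\bbR^3$ is described by its
Gauss map $g$ and a holomorphic 1-form $\eta$, through the formula
\begin{equation}\label{weierstrass}
X=\re\int\bigl(1-g^2,\;i(1+g^2),\;2g\bigr)\,\eta .
\end{equation}
Improving on work of Osserman (see \cite{Osserman}) and Xavier
\cite{Xavier}, Fujimoto proved that $g$ omits at most four values if
the surface is complete and not flat. Any four values
$a_1,a_2,a_3,\infty$ are omitted by the {\em Voss surface}, which is
defined on the universal cover of $\bbC\setminus\{a_1,a_2,a_3\}$ by
\[
g=w,\qquad \eta=\frac{dw}{(w-a_1)(w-a_2)(w-a_3)} .
\]
Here $g$ is unbranched, so the curvature never vanishes. The {\em flat
point conjecture}, recorded by Kawakami and Watanabe
\cite[Conjecture 5.4]{KW}, predicts that this is always so: a complete
nonflat minimal surface with a point of zero curvature should omit at
most three values.

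The first part of the paper attaches two objects to a surface with
four omitted values. One is a holomorphic function $h$, which compares
the surface with the Voss surface and vanishes at the flat points. The
other is a conformal metric $\mu$ of curvature $-|h|^2$. In these terms
an elementary counterexample to the conjecture can be written down at
once (Theorem~\ref{counter}).

The second part contains the main result, the classification of the
extremal surfaces of bounded curvature. The curvature of the Voss
surface tends to zero at its ends, so a curvature bound gives no
evident control of $h$ where the normal is close to an omitted value.
We show that $h$ is bounded nevertheless, and that $\mu$ is complete
(Theorem~\ref{schwarz}). This reduces the classification to a question
about self-maps of the disk, which has an exact answer
(Theorem~\ref{classification}).

The third part determines how much of the conjecture survives, and
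gives further examples.

Earlier results on surfaces with four omitted values include these:
\begin{enumerate}
\item[$\bullet$] they have infinite total curvature \cite{Osserman},
and every other value is taken infinitely often \cite{MO};
\item[$\bullet$] some of them doubly cover nonorientable surfaces
\cite{LM};
\item[$\bullet$] they have no flat points if they are
{\em pseudo-algebraic}, that is, if $g$ and $\eta$ come from
meromorphic data on a compact Riemann surface \cite{KKM}, \cite{KW}.
\end{enumerate}

\noindent For any four prescribed values we prove:
\begin{enumerate}
\item[$\bullet$] the flat point conjecture is false
(Theorem~\ref{counter});
\item[$\bullet$] the complete minimal disks of bounded curvature which
omit these values are given by an explicit formula, in terms of an
inner function with derivative in the Nevanlinna class and a zero-free
bounded function (Theorem~\ref{classification});
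\item[$\bullet$] their flat sets, with multiplicities, are exactly the
Blaschke sequences (Theorem~\ref{blaschke});
\item[$\bullet$] under bounded curvature, the conjecture is true on
every Riemann surface without nonconstant bounded holomorphic
functions, which includes the pseudo-algebraic case
(Theorem~\ref{liouville});
\item[$\bullet$] without a curvature bound, the flat points need not
form a Blaschke sequence (Theorem~\ref{unbounded});
\item[$\bullet$] every bordered Riemann surface carries a
counterexample of bounded curvature (Theorem~\ref{bordered}).
\end{enumerate}

Several of the tools are borrowed. Auxiliary metrics in which the
zeros of $dg$ are divided out occur in \cite{Fujimoto}, and Yau's
Schwarz lemma \cite{Yau} was applied to omitted values by Ros
\cite{Ros}. The construction of self-maps of the disk with prescribed
critical points from the curvature equation is due to Heins
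\cite{Heins}, and was developed by Kraus and Roth \cite{KR},
\cite{Kraus}. Lemma~\ref{reverse} is an inequality of Dyakonov
\cite{Dyakonov}. Periods are removed by a theorem and a method of
Alarc\'on, Forstneri\v c and L\'opez \cite{AFL}. Our results do not
bear on Osserman's question of whether a surface of finite total
curvature can omit three values.

\part{Weierstrass Data with Four Omitted Values}

Section~\ref{data} fixes terminology, and Section~\ref{metrics}
compares the Voss metric with the hyperbolic metric. The function $h$
and the metric $\mu$ are introduced in Section~\ref{auxiliary}, and are
used in Section~\ref{first} to disprove the conjecture.

\section{Weierstrass data and flat points}\label{data}

All Riemann surfaces are connected. Conformal metrics are written as
length elements, and on the unit disk $\bbD$ they are identified with
their densities. The Laplacian of a metric $\nu$ is $\Delta_\nu$, and
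$\Delta$ is the Euclidean Laplacian. The Poincar\'e metric
\[
\lambda=\frac{2\,|dz|}{1-|z|^2}
\]
has curvature $-1$; that is, $\Delta\log\lambda=\lambda^2$.

\begin{definition}
{\em Weierstrass data} on a Riemann surface $M$ consist of a
nonconstant meromorphic function $g$ and a holomorphic 1-form $\eta$
such that
\[
ds=(1+|g|^2)\,|\eta|
\]
is a smooth positive metric. The data are {\em complete}, or have
{\em bounded curvature}, if $ds$ has that property.
\end{definition}

Formula (\ref{weierstrass}) defines a conformal minimal immersion of
the universal cover of $M$, with metric $ds$ and Gauss map $g$. It
descends to $M$ when the real parts of the periods vanish. Every
nonflat conformal minimal immersion of $M$ arises in this way
\cite{Osserman}. The curvature is
\begin{equation}\label{curvature}
K=-\frac{4\,|dg|^2}{(1+|g|^2)^4\,|\eta|^2}.
\end{equation}
A {\em flat point} is a zero of $K$, or equivalently a branch point of
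$g$. Its {\em multiplicity} is the branching order.

If $g$ omits four values, then after a rotation of $\bbR^3$ one of them
is $\infty$. For the rest of the paper we fix distinct
$a_1,a_2,a_3\in\bbC$ and use the notation
\[
\begin{array}{l}
A=\{a_1,a_2,a_3,\infty\},\qquad S=\bbC\setminus\{a_1,a_2,a_3\},\\[2pt]
P(w)=(w-a_1)(w-a_2)(w-a_3),\\[2pt]
\pi:\bbD\to S\ \hbox{ a holomorphic universal covering.}
\end{array}
\]
Weierstrass data {\em omitting $A$} are thus a nonconstant holomorphic
map $g:M\to S$ together with a zero-free holomorphic 1-form $\eta$.

\section{Two metrics on the four-punctured sphere}\label{metrics}

Let $\rho$ be the hyperbolic metric of $S$, so that $\pi^*\rho=\lambda$.
Define
\[
\sigma=\frac{(1+|w|^2)\,|dw|}{|P(w)|},\qquad
\kappa=\frac{2\,|P(w)|}{(1+|w|^2)^2},\qquad
Y=\frac{\sigma}{\rho}.
\]
Then $\sigma$ is the metric of the Voss surface, and its curvature is
$-\kappa^2$. The function $\kappa$ is bounded, and is comparable to the
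spherical distance from $w$ to $A$. The function $Y$ is smooth and
positive on $S$.

\begin{lemma}\label{cusps}
There are constants $c_0,C_0>0$, a compact set $S_0\subset S$ with
complement $V=S\setminus S_0$, and a continuous function $y\ge1$ on the
closure $\overline V$ of $V$ in $S$, such that
\begin{enumerate}
\item $Y\ge c_0$ on $S$;
\item $Y\le C_0\,y$ on $\overline V$;
\item $y$ is smooth on $V$, where $\Delta_\rho\,y=0$ and
$\Delta_\rho\log y=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each point of $A$ is a cusp of $\rho$. It is therefore the center of a
holomorphic coordinate $q$ in which
\[
\rho=\frac{|dq|}{|q|\log(1/|q|)}.
\]
Choose $r_0\in(0,1)$ so small that the four closed disks $|q|\le r_0$
lie in their coordinate neighborhoods and are disjoint. Let $V$ be the
union of the sets $0<|q|<r_0$, and put $y=\log|q|/\log r_0$. If
$q=e^{i\tau}$, then $\rho=|d\tau|/\im\tau$ and $y$ is a positive
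multiple of $\im\tau$. This gives (iii).

The form $dw/P$ has simple poles at $a_1,a_2,a_3$, and $w^2dw/P$ has a
simple pole at $\infty$. So in each of the four disks the ratio of
$\sigma$ to $|dq|/|q|$ extends to a positive continuous function. Hence
$Y/y$ lies between two positive constants on $\overline V$. This proves
(ii), and (i) follows because $y\ge1$ and $S_0$ is compact.
\end{proof}

\section{The function $h$ and the metric $\mu$}\label{auxiliary}

\begin{definition}
For Weierstrass data $(g,\eta)$ on $M$ omitting $A$, put
\[
h=\frac{dg}{P(g)\,\eta}\qquad\hbox{and}\qquad \mu=\frac{ds}{Y\circ g}.
\]
\end{definition}

Thus $h$ is a holomorphic function on $M$ which is not identically
zero, and $\mu$ is a smooth positive conformal metric.

\begin{lemma}\label{basic}
Let $(g,\eta)$ be Weierstrass data omitting $A$. Then
\begin{enumerate}
\item $K=-|h|^2(\kappa\circ g)^2$, and the flat points are the zeros of
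$h$, with the same multiplicities;
\item $|h|\,ds=g^*\sigma$ and $|h|\,\mu=g^*\rho$;
\item the curvature of $\mu$ is $-|h|^2$;
\item if $\mu$ is complete then so is $ds$, and if $h$ is bounded then
so is $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from (\ref{curvature}) and the definitions.
Away from the zeros of $h$, the metric $|h|\mu=g^*\rho$ has curvature
$-1$ and $\log|h|$ is harmonic. So (iii) holds there, and by continuity
it holds everywhere. Part (iv) holds because $ds\ge c_0\,\mu$ and
$\kappa$ is bounded.
\end{proof}

These objects have a simple form when the Gauss map lifts, that is,
when $g=\pi\circ f$ for a holomorphic map $f:M\to\bbD$. This is always
so if $M$ is simply connected. The function
\[
R=\frac{\pi'}{P\circ\pi}
\]
is holomorphic and zero-free on $\bbD$. The data whose Gauss map lifts
are therefore exactly the pairs
\begin{equation}\label{lifted}
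g=\pi\circ f,\qquad \eta=(R\circ f)\,\theta,
\end{equation}
where $f:M\to\bbD$ is holomorphic and nonconstant, and $\theta$ is a
zero-free holomorphic 1-form. Since $dg/P(g)=(R\circ f)\,df$ and
$g^*\rho=f^*\lambda$, we obtain
\begin{equation}\label{hmu}
h=\frac{df}{\theta},\qquad \mu=\frac{2\,|\theta|}{1-|f|^2}.
\end{equation}
The set $A$ no longer appears in these formulas.

\section{A counterexample to the flat point conjecture}\label{first}

\begin{theorem}\label{counter}
The Weierstrass data
\[
g(z)=\pi(z^2),\qquad \eta=\frac{\pi'(z^2)}{P(\pi(z^2))}\,dz
\]
define a complete minimal immersion $\bbD\to\bbR^3$ of bounded
curvature. It has a flat point at $z=0$, and its Gauss map omits
exactly the four values in $A$.
\end{theorem}

\begin{proof}
These are the data (\ref{lifted}) with $f=z^2$ and $\theta=dz$. There
are no periods, since $\bbD$ is simply connected. By (\ref{hmu}),
\[
h=2z\qquad\hbox{and}\qquad
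\mu=\frac{2\,|dz|}{1-|z|^4}\ge\frac{\lambda}{2}.
\]
So $h$ is bounded and vanishes at $0$, while $\mu$ is complete. Now
apply Lemma~\ref{basic}(i) and (iv). The image of $g$ is all of $S$
because $f$ maps $\bbD$ onto $\bbD$.
\end{proof}

\part{The Extremal Surfaces of Bounded Curvature}

Lemma~\ref{basic}(iv) gives sufficient conditions for completeness and
bounded curvature. Section~\ref{sec:schwarz} shows that, taken
together, these conditions are also necessary. Section~\ref{inner}
recalls the facts about inner functions which are needed to solve them,
and the classification follows in Section~\ref{sec:class}.

\section{A Schwarz lemma for the Voss metric}\label{sec:schwarz}

We use the following case of Yau's Schwarz lemma \cite{Yau}: a complete
conformal metric $ds$ on $\bbD$ with curvature at least $-k^2$, where
$k>0$, satisfies $\lambda\le k\,ds$.

\begin{theorem}\label{schwarz}
Weierstrass data on $M$ omitting $A$ are complete and have bounded
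curvature if and only if $\mu$ is complete and $h$ is bounded.

More precisely, suppose that $ds$ is complete and $K\ge-k^2$, where
$k>0$. Then the universal cover of $M$ is $\bbD$, and on it
\begin{equation}\label{estimate}
|h|\le\frac{\lambda}{\mu}\le C_1k,
\end{equation}
where the constant $C_1=\max_{S_0}Y$ depends only on $A$.
\end{theorem}

\begin{proof}
By Lemma~\ref{basic}(iv), it is enough to prove (\ref{estimate}). On
the universal cover, $g$ lifts to a nonconstant bounded holomorphic
function. So the cover is $\bbD$, and we may assume $M=\bbD$. Put
\[
v=\log\frac{\lambda}{\mu}\qquad\hbox{and}\qquad
E=\Bigl(\frac{g^*\rho}{\lambda}\Bigr)^2=\frac{|h|^2\mu^2}{\lambda^2}.
\]
The Schwarz--Pick lemma gives $0\le E\le1$, which is the first
inequality in (\ref{estimate}). It remains to show that
$v\le\log(C_1k)$.

By Lemma~\ref{basic}(iii) we have $\Delta\log\mu=|h|^2\mu^2$, so
\begin{equation}\label{laplacian}
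\Delta_\lambda v=1-E.
\end{equation}
Yau's lemma gives $\lambda\le k\,ds=k\,(Y\circ g)\,\mu$, that is,
\begin{equation}\label{rough}
v\le\log k+\log(Y\circ g).
\end{equation}
This is the required bound on $g^{-1}(S_0)$.

Now suppose that the open set $U=g^{-1}(V)$ is not empty. Let
$\overline U$ be its closure in $\bbD$, and define on $\overline U$
\[
t=y\circ g\ge1,\qquad \varphi=-\log(1-|z|^2)\ge0.
\]
Since $g$ is holomorphic, Lemma~\ref{cusps}(iii) shows that on $U$
\begin{equation}\label{barriers}
\Delta_\lambda t=0,\qquad \Delta_\lambda\log t=-E,\qquad
\Delta_\lambda\varphi=1.
\end{equation}
For $0<\varepsilon<1$ consider the continuous function
\[
u=v-\varepsilon t-\varepsilon\log t-\frac{\varepsilon}{2}\,\varphi
\]
on $\overline U$. By (\ref{rough}) and Lemma~\ref{cusps}(ii),
\[
u\le\log(C_0k)+(\log t-\varepsilon t)-\frac{\varepsilon}{2}\,\varphi .
\]
The middle term is bounded above, so $u\to-\infty$ as $|z|\to1$. Hence
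$u$ attains its maximum at some point $z_0\in\overline U$. By
(\ref{laplacian}) and (\ref{barriers}),
\[
\Delta_\lambda u=(1-E)+\varepsilon E-\frac{\varepsilon}{2}
\ge\frac{\varepsilon}{2}>0\qquad\hbox{on $U$},
\]
so $z_0\notin U$. Thus $g(z_0)\in S_0$, and throughout $U$
\[
u\le u(z_0)\le v(z_0)\le\log(C_1k).
\]
Letting $\varepsilon\to0$ at each point of $U$ gives
$v\le\log(C_1k)$ there as well.
\end{proof}

By Lemma~\ref{basic}(ii), the bound on $h$ says that the Gauss map is
Lipschitz as a map into the Voss metric. By Lemma~\ref{basic}(i), it
also says that the hypothesis $|K|\le k^2$ improves itself to
\[
\sqrt{|K|}\le C\,k\,\operatorname{dist}(g,A),
\]
where the distance is spherical and $C$ depends only on $A$.

\section{Inner functions with derivative in the Nevanlinna class}
\label{inner}

We recall some function theory from \cite{Duren}. A holomorphic map
$f:\bbD\to\bbD$ is {\em inner} if its radial limits have modulus one
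almost everywhere. A holomorphic function belongs to the
{\em Nevanlinna class} if it is a quotient of bounded holomorphic
functions. Such a function has finite nontangential limits almost
everywhere. Unless it vanishes identically, the logarithm of the
modulus of these limits is integrable.

\begin{definition}
Let $\mathcal J$ be the set of nonconstant inner functions $f$ such that
$f'$ is in the Nevanlinna class. For $f\in\mathcal J$, let
\[
O_f(z)=\exp\left(\frac1{2\pi}\int_{|\zeta|=1}
\frac{\zeta+z}{\zeta-z}\,\log|f'(\zeta)|\,|d\zeta|\right)
\]
be the outer function with boundary modulus $|f'|$.
\end{definition}

The second inequality in part (ii) below is due to Dyakonov (see
\cite{Dyakonov}). We include the short proof.

\begin{lemma}\label{reverse}
Let $f\in\mathcal J$. Then
\begin{enumerate}
\item for almost every $\zeta$ on the unit circle,
\[
\lim_{r\to1}\frac{1-|f(r\zeta)|^2}{1-r^2}=|f'(\zeta)|;
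\]
\item for every $z\in\bbD$,
\[
|f'(z)|\le\frac{1-|f(z)|^2}{1-|z|^2}\le|O_f(z)|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
At almost every $\zeta$, the function $f$ has a nontangential limit of
modulus one and $f'$ has a finite nontangential limit. At such a point
the Julia--Carath\'eodory theorem \cite[Chapter 4]{Shapiro} gives (i),
together with Julia's inequality
\[
\frac{|1-\overline{f(z)}f(\zeta)|^2}{1-|f(z)|^2}
\le|f'(\zeta)|\,\frac{|1-\bar z\zeta|^2}{1-|z|^2}\qquad(z\in\bbD).
\]
Fix $z$, take logarithms, and integrate in $\zeta$ against harmonic
measure at $z$. As functions of $\zeta\in\bbD$, both
$\log|1-\overline{f(z)}f(\zeta)|$ and $\log|1-\bar z\zeta|$ are bounded
and harmonic, so their integrals are their values at $\zeta=z$. The
result is
\[
\log(1-|f(z)|^2)\le\log|O_f(z)|+\log(1-|z|^2),
\]
which is the second inequality in (ii). The first is the Schwarz--Pick
lemma.
\end{proof}

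\section{Classification}\label{sec:class}

Passing to the universal cover preserves completeness, bounded
curvature and the omitted values. So the next theorem describes every
extremal surface of bounded curvature, up to a covering.

\begin{theorem}\label{classification}
The complete nonflat conformal minimal immersions $\bbD\to\bbR^3$ of
bounded curvature whose Gauss maps omit $A$ are exactly those with
Weierstrass data
\begin{equation}\label{formula}
g=\pi\circ f,\qquad
\eta=\frac{\pi'(f)}{P(\pi(f))}\,\frac{O_f}{b}\,dz,
\end{equation}
where $f\in\mathcal J$ and $b$ is a zero-free bounded holomorphic
function on $\bbD$. The flat points are the critical points of $f$.

In particular, a nonconstant holomorphic map $\bbD\to S$ is the Gauss
map of a complete minimal immersion of bounded curvature if and only if
its lifts through $\pi$ belong to $\mathcal J$.
\end{theorem}

\begin{proof}
Suppose first that $f$ and $b$ are as described, and let
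$\beta=\sup|b|$. The pair (\ref{formula}) has the form (\ref{lifted})
with $\theta=(O_f/b)\,dz$. By (\ref{hmu}) and Lemma~\ref{reverse}(ii),
\[
|h|=\frac{|b|\,|f'|}{|O_f|}\le\beta
\qquad\hbox{and}\qquad
\mu=\frac{2\,|O_f|}{|b|\,(1-|f|^2)}\ge\frac{\lambda}{\beta}.
\]
By Lemma~\ref{basic}(iv), the data are complete and have bounded
curvature.

Conversely, let $(g,\eta)$ be complete data of bounded curvature on
$\bbD$ omitting $A$. Write them in the form (\ref{lifted}) with
$\theta=F\,dz$, using any lift $f$ of $g$. By Theorem~\ref{schwarz} and
(\ref{hmu}), the function $h=f'/F$ is bounded, and there is a constant
$c$ such that
\begin{equation}\label{dominated}
\frac{1-|f(z)|^2}{1-|z|^2}\le c\,|F(z)|\qquad(z\in\bbD).
\end{equation}
By the Schwarz--Pick lemma, the left side is at least
$(1-|f(0)|)/(1+|f(0)|)$. Hence $1/F$ is bounded. It follows that both
$F$ and $f'=hF$ lie in the Nevanlinna class.

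In particular $F$ has a finite radial limit at almost every $\zeta$. At
such a point, (\ref{dominated}) forces $|f(r\zeta)|\to1$. So $f$ is
inner, and $f\in\mathcal J$.

Put $b=O_f/F$. This is a zero-free holomorphic function, and
(\ref{formula}) holds. Taking radial limits in (\ref{dominated}) and
using Lemma~\ref{reverse}(i), we find $|O_f|=|f'|\le c\,|F|$ almost
everywhere on the circle. Thus $|b|\le c$ almost everywhere on the
circle. Moreover $b$ is the product of an outer function and a bounded
function, so it belongs to the Smirnov class $N^+$. A function in $N^+$
with bounded boundary values is bounded \cite[Theorem 2.11]{Duren}.
Hence $|b|\le c$ on $\bbD$.

Finally, $\pi$ is unbranched, so $g$ and $f$ have the same branch
points.
\end{proof}

The data determine $f$ up to a deck transformation of $\pi$, and then
they determine $b$. The Voss surface and its scaled associates arise
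when $f(z)=z$ and $b$ is constant.

We remark that $\mathcal J$ has itself been parametrized by Ivrii
\cite{Ivrii}. Up to composition on the left with an automorphism of
$\bbD$, a function $f\in\mathcal J$ is determined by the inner factor of
$f'$. The inner functions which occur are exactly those whose singular
measure is carried by a countable union of Beurling--Carleson sets.

The singular factor is needed even when there are no flat points. For
example,
\[
f(z)=\exp\frac{z+1}{z-1}
\]
belongs to $\mathcal J$, with $O_f=2/(1-z)^2$, and has no critical
points. It gives complete surfaces of strictly negative bounded
curvature whose Gauss map omits $A$ but is not a covering of $S$.

\part{Flat Points and Examples}

Section~\ref{sec:blaschke} identifies the possible flat sets under
bounded curvature, and Section~\ref{sec:liouville} gives a class of
surfaces for which the conjecture is true. The last two sections
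construct examples with unbounded curvature and with nontrivial
topology.

\section{The possible sets of flat points}\label{sec:blaschke}

Flat points are prescribed by solving the curvature equation of
Lemma~\ref{basic}(iii) for a given $h$. The existence statement we need
is a form of results of Heins \cite{Heins} and of Kraus and Roth
\cite{KR}, \cite{Kraus}. A proof is given in Appendix~\ref{app:pde}.

\begin{lemma}\label{prescribe}
Let $h_0\not\equiv0$ be holomorphic on $\bbD$, and let $\mu_0$ be a smooth
positive function on $\bbD$ with
\[
\Delta\log\mu_0\ge|h_0|^2\mu_0^2.
\]
Then there are Weierstrass data on $\bbD$ omitting $A$ for which $h=h_0$
and $\mu\ge\mu_0$.
\end{lemma}

\begin{theorem}\label{blaschke}
Let $(z_j)$ be a finite or infinite sequence in $\bbD$, with repetitions
allowed. The following are equivalent:
\begin{enumerate}
\item there is a complete nonflat conformal minimal immersion
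$\bbD\to\bbR^3$ of bounded curvature whose Gauss map omits $A$ and whose
flat points, listed with multiplicity, are exactly the $z_j$;
\item $\sum_j(1-|z_j|)<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (i) holds, then the $z_j$ are the zeros of $h$. This function is
bounded by Theorem~\ref{schwarz}, so its zeros satisfy (ii).

If (ii) holds, let $h_0$ be the Blaschke product with zeros $z_j$. Since
$|h_0|\le1$, Lemma~\ref{prescribe} applies with $\mu_0=\lambda$. For the
resulting data $h=h_0$ is bounded and $\mu$ is complete, so (i) follows
from Lemma~\ref{basic}.
\end{proof}

\section{Surfaces for which the conjecture holds}\label{sec:liouville}

The function $h$ is defined on $M$ itself, and not only on the
universal cover. So Theorem~\ref{schwarz} shows, for any $M$, that the
flat points of complete data of bounded curvature omitting $A$ are the
zeros of a bounded holomorphic function on $M$. When there are no
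nonconstant functions of this kind, the surface is rigid.

\begin{theorem}\label{liouville}
Suppose that every bounded holomorphic function on $M$ is constant. Let
$(g,\eta)$ be complete Weierstrass data of bounded curvature on $M$
omitting $A$. Then $g:M\to S$ is an unbranched covering, and
\[
\eta=c\,\frac{dg}{P(g)}
\]
for a constant $c\neq0$. Thus there are no flat points, and the
universal cover is a scaled associate of the Voss surface.
\end{theorem}

\begin{proof}
By Theorem~\ref{schwarz}, $h$ is a nonzero constant $1/c$, which gives
the formula for $\eta$. By Lemma~\ref{basic}(ii), $g$ is a local
isometry from the complete surface $(M,|h|\,ds)$ to the connected
surface $(S,\sigma)$. Such a map is a covering.
\end{proof}

The hypothesis on $M$ holds for every parabolic Riemann surface, of
finite or infinite topology. No period condition was imposed, so for a
periodic minimal surface it suffices that the quotient by a group of
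orientation-preserving translations satisfy it.

The theorem also contains the pseudo-algebraic case. There $M$ is a
compact surface with finitely many punctures, so it is parabolic. At a
puncture we may rotate so that $g$ is finite. Completeness then forces
$\eta$ to have a pole, and $K\to0$ by (\ref{curvature}). So the curvature
is bounded.

\section{An example with unbounded curvature}\label{sec:unbounded}

The curvature bound cannot be dropped from Theorems~\ref{classification}
and~\ref{blaschke}.

\begin{theorem}\label{unbounded}
There is a complete nonflat conformal minimal immersion $\bbD\to\bbR^3$
whose Gauss map omits $A$ and whose flat points do not satisfy the
Blaschke condition.
\end{theorem}

\begin{proof}
Let $n_j=2^{3^j}$, and define
\[
h_0(z)=\prod_{j=1}^\infty\bigl(1-2z^{n_j}\bigr),\qquad
\psi(z)=2-\log(1-|z|^2).
\]
The $j$th factor has $n_j$ zeros of modulus $2^{-1/n_j}$. Since
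$n_j(1-2^{-1/n_j})\to\log2$, the zeros of $h_0$ violate the Blaschke
condition.

We claim that $|h_0|\le C\psi$ for a constant $C$. Let $r=|z|$, and let
$m\ge0$ be the number of indices $j$ with $n_j(1-r)\le1$. Each of the
first $m+1$ factors has modulus at most $3$. For $j\ge m+2$ we have
\[
n_j(1-r)\ge n_j/n_{m+1}\ge j-m-1,
\]
so $r^{n_j}\le e^{-(j-m-1)}$. The product of these remaining factors is
therefore bounded by an absolute constant, and $|h_0(z)|\le C'3^m$. If
$m\ge1$, then
\[
3^m\log2=\log n_m\le\log\frac1{1-r}\le\psi(z).
\]
Since $\psi\ge2$, the claim follows for all $m\geq0$.

Now put $\mu_0=\lambda/(\sqrt2\,C\psi)$. We have $\Delta\psi=\lambda^2$,
so $\Delta\log\psi\le\lambda^2/\psi\le\lambda^2/2$. Hence
\[
\Delta\log\mu_0\ge\frac{\lambda^2}{2}\ge|h_0|^2\mu_0^2.
\]
The metric $\mu_0$ is rotationally symmetric and the radii have infinite
length, so it is complete. By Lemmas~\ref{prescribe} and~\ref{basic},
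there are complete data omitting $A$ whose flat points are the zeros of
$h_0$.
\end{proof}

\section{Examples on bordered Riemann surfaces}\label{sec:bordered}

By a {\em bordered Riemann surface} we mean the interior $M$ of a compact
Riemann surface $\overline M$ with nonempty smooth boundary. Adding a
thin collar in the double of $\overline M$ gives an open Riemann surface
$M'\supset\overline M$ which deformation retracts onto $\overline M$. We
call $M'$ a {\em collar extension}.

Two published theorems are used. First, by Ahlfors \cite{Ahlfors}, there
is a proper holomorphic map $M\to\bbD$. By reflection it extends to a
collar extension, and it has modulus one on $\partial M$. Second, by
Alarc\'on, Forstneri\v c and L\'opez \cite[Theorem 1.1]{AFL}, every
meromorphic function on an open Riemann surface is the Gauss map of a
conformal minimal immersion with vanishing flux. This means that the
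integrand in (\ref{weierstrass}) is exact. Their theorem does not control
the immersion near the boundary. For that we use the following lemma,
proved in Appendix~\ref{app:periods}.

\begin{lemma}\label{periods}
Let $M'$ be a collar extension of a bordered Riemann surface $M$. Let
$\Phi:M\to\bbC^3$ be holomorphic with linearly independent components.
Suppose that $\Phi\,\theta_0$ is exact for some zero-free holomorphic
1-form $\theta_0$ on $M$. Then there is a zero-free holomorphic 1-form
$\theta$ on $M'$ such that $\Phi\,\theta$ is exact on $M$.
\end{lemma}

\begin{theorem}\label{bordered}
Let $M$ be a bordered Riemann surface, and let $p_1,\dots,p_n\in M$.
There is a complete conformal minimal immersion $M\to\bbR^3$ of bounded
curvature whose Gauss map omits exactly $A$ and for which every $p_j$ is
a flat point.
\end{theorem}

\begin{proof}
Let $f_0:M\to\bbD$ be proper and holomorphic. Let $B$ be a nonconstant
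finite Blaschke product with a multiple zero at each $f_0(p_j)$, and put
$f=B\circ f_0$. Then $f$ is proper, extends holomorphically to a collar
extension $M'$, and has a critical point at each $p_j$. A proper
holomorphic map is onto, so $g=\pi\circ f$ omits exactly $A$.

Since $g$ is not constant, the components of
\[
\Phi=(R\circ f)\,\bigl(1-g^2,\;i(1+g^2),\;2g\bigr)
\]
are linearly independent. By the theorem of \cite{AFL} quoted above,
$\Phi\,\theta_0$ is exact for some zero-free holomorphic form $\theta_0$
on $M$. Let $\theta$ be given by Lemma~\ref{periods}. Then the data
(\ref{lifted}) have no periods, and so define a minimal immersion of
$M$.

Both $df$ and $\theta$ are holomorphic near the compact set
$\overline M$, and $\theta$ has no zeros. So $h=df/\theta$ is bounded,
and it vanishes at each $p_j$. Let $\delta$ be the distance to
$\partial M$ in the smooth metric $|\theta|$ on $\overline M$. The
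function $1-|f|^2$ is smooth on $\overline M$ and vanishes on
$\partial M$, so it is at most a constant times $\delta$. By
(\ref{hmu}), $\mu$ is at least a positive constant times
$|\theta|/\delta$, and is therefore complete. The theorem now follows
from Lemma~\ref{basic}.
\end{proof}

\appendix

\section{The curvature equation}\label{app:pde}

Here we prove Lemma~\ref{prescribe}.

\begin{proof}
{\em Step 1: Solving the equation.} We find a smooth function
$u\ge\log\mu_0$ on $\bbD$ such that
\begin{equation}\label{pde}
\Delta u=|h_0|^2e^{2u}.
\end{equation}
On the disk $\bbD_r$ of radius $r<1$, the function $\log\mu_0$ is a
subsolution of (\ref{pde}), and any sufficiently large constant is a
supersolution lying above it. So there is a smooth solution
$u_r\ge\log\mu_0$ on $\bbD_r$ with boundary values $\log\mu_0$. The right
side of (\ref{pde}) is nondecreasing in $u$, so the comparison principle
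gives $u_r\le u_s$ on $\bbD_r$ when $r<s$.

The metric $|h_0|e^{u_r}|dz|$ has curvature $-1$ wherever it is
positive. By the Ahlfors--Schwarz lemma,
\[
|h_0|\,e^{u_r}\le\frac{2r}{r^2-|z|^2}.
\]
Consequently, as $r\to1$, the functions $u_r$ remain bounded above on
any fixed circle $|z|=r_1$ which contains no zero of $h_0$. They are
subharmonic, so the same bound holds inside the circle. Such radii $r_1$
can be chosen arbitrarily close to $1$. Hence the $u_r$ increase to a
locally bounded function $u\ge\log\mu_0$. By interior elliptic
estimates, $u$ is a smooth solution of (\ref{pde}).

\medskip
{\em Step 2: Constructing $f$.} Define 1-forms
\[
\alpha=\tfrac12(\bar\partial u-\partial u),\qquad
\beta=\tfrac12\,h_0e^u\,dz,\qquad
\omega=\begin{pmatrix}\alpha&\bar\beta\\ \beta&-\alpha\end{pmatrix}.
\]
Since $\bar\alpha=-\alpha$, the form $\omega$ takes values in the Lie
algebra of $\mathrm{SU}(1,1)$. We have
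\[
d\beta=\bar\partial u\wedge\beta=2\alpha\wedge\beta
\]
and
\[
d\alpha+\bar\beta\wedge\beta
=\tfrac14\bigl(\Delta u-|h_0|^2e^{2u}\bigr)\,dz\wedge d\bar z=0.
\]
Together these say that $d\omega+\omega\wedge\omega=0$. As $\bbD$ is
simply connected, there is a smooth map
\[
G=\begin{pmatrix}p&\bar q\\ q&\bar p\end{pmatrix},\qquad
|p|^2-|q|^2=1,
\]
on $\bbD$ with $dG=G\omega$. Its first column satisfies
$dp=p\,\alpha+\bar q\,\beta$ and $dq=q\,\alpha+\bar p\,\beta$. So $f=q/p$
satisfies
\[
1-|f|^2=\frac1{|p|^2}\qquad\hbox{and}\qquad
df=\frac{\beta}{p^2}=h_0\,\frac{e^u}{2p^2}\,dz .
\]
Thus $f:\bbD\to\bbD$ is holomorphic and not constant. The smooth
zero-free function $F=e^u/(2p^2)$ equals $f'/h_0$ away from the zeros of
$h_0$, so it is holomorphic on $\bbD$.

Take the data (\ref{lifted}) with this $f$ and with $\theta=F\,dz$. By
(\ref{hmu}), they have $h=h_0$ and $\mu=e^u\ge\mu_0$.
\end{proof}

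\section{Removing periods}\label{app:periods}

Here we prove Lemma~\ref{periods}, by the period-dominating method of
\cite{AFL}. We use three classical facts about an open Riemann surface
$M'$:
\begin{enumerate}
\item[$\bullet$] it carries a zero-free holomorphic 1-form
\cite[\S26]{Forster};
\item[$\bullet$] it carries holomorphic 1-forms with arbitrarily
prescribed periods \cite[\S28]{Forster};
\item[$\bullet$] if $\Gamma\subset M'$ is compact with empty interior and
$M'\setminus\Gamma$ has no relatively compact component, then every
continuous function on $\Gamma$ is a uniform limit of functions
holomorphic on $M'$ \cite{Bishop}.
\end{enumerate}

\begin{proof}
If $M$ is simply connected, any zero-free $\theta$ will do. Otherwise
choose piecewise smooth simple loops $\gamma_1,\dots,\gamma_l$ in $M$,
meeting only at a base point, whose union $\Gamma$ is a deformation
retract of $M$ and of $M'$. The approximation theorem above applies to
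$\Gamma$.

Take a zero-free holomorphic form $\vartheta$ on $M'$. Multiply it by
$\exp\int\xi$, where $\xi$ is a holomorphic form with suitable periods in
$2\pi i\bbZ$. In this way we may assume that $\theta_0/\vartheta$ has
winding number zero along every $\gamma_i$. Then
$\theta_0=e^\psi\vartheta$ on $\Gamma$ for a continuous function $\psi$.
Choose holomorphic functions $\psi_n$ on $M'$ which converge to $\psi$
uniformly on $\Gamma$.

The linear map
\[
L(\phi)=\left(\int_{\gamma_i}\phi\,\Phi\,\theta_0\right)_{i=1}^{l}
\in\bbC^{3l}
\]
is onto, as $\phi$ ranges over the continuous functions on $\Gamma$. To
see this, suppose that $c_1,\dots,c_l\in\bbC^3$ satisfy
\[
\sum_i\int_{\gamma_i}\phi\,(c_i\cdot\Phi)\,\theta_0=0
\qquad\hbox{for all $\phi$.}
\]
Taking $\phi$ supported on a single loop shows that $c_i\cdot\Phi$
vanishes on $\gamma_i$, and hence on $M$. The components of $\Phi$ are
independent, so $c_i=0$.

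By approximation, there are therefore holomorphic functions
$\phi_1,\dots,\phi_{3l}$ on $M'$ whose images under $L$ form a basis of
$\bbC^{3l}$. For $t\in\bbC^{3l}$ put
\[
\theta_{n,t}=\exp\Bigl(\psi_n+\sum_j t_j\phi_j\Bigr)\vartheta,\qquad
\Pi_n(t)=\left(\int_{\gamma_i}\Phi\,\theta_{n,t}\right)_{i=1}^{l}.
\]
The holomorphic maps $\Pi_n:\bbC^{3l}\to\bbC^{3l}$ converge locally
uniformly to the map $\Pi$ obtained by replacing $\psi_n$ with $\psi$.
We have $\Pi(0)=0$ because $\Phi\,\theta_0$ is exact. The derivative of
$\Pi$ at $0$ has columns $L(\phi_j)$, so it is invertible. A
nondegenerate zero persists under uniform approximation, so for large
$n$ there is a $t$ with $\Pi_n(t)=0$. The form $\theta=\theta_{n,t}$ has
the required properties.
\end{proof}

\end{document}
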